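\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}

\title{Envy-Free Lotteries over EFX Allocations with Bounded Charity
via the Assignment Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We study lotteries for dividing indivisible goods among $n$ agents with
arbitrary monotone valuations. We prove that there is always a lottery
that is exactly envy-free in expectation and whose every outcome is
envy-free up to any good (EFX), with an unenvied pool of at most $n-1$
unallocated goods. Earlier lotteries of this kind lose a factor of two
in expectation, and the bound $n-1$ cannot be lowered. The proof models
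the division problem as a family of assignment games with fictitious
money. The lottery can be computed in pseudo-polynomial time, and in
polynomial time if the ex-post guarantees are relaxed by a factor of
$1+\varepsilon$. For additive valuations, we deduce that envy-freeness
in expectation is compatible with the optimal ex-post fraction
$n/(2n-1)$ of the truncated proportional share.
\end{abstract}

\end{titlepage}

\section{Introduction}

The economic study of envy-free allocation goes back to
Foley~\cite{Fol67}. In the version with indivisible goods, each of $n$
agents has a valuation over sets of goods, and the agents are to receive
disjoint bundles. An allocation is \emph{envy-free} if no agent values
another bundle above her own. This cannot be achieved when a single good
must go to one of two agents who want it, so two relaxations are in
common use. An allocation is \emph{envy-free up to one good (EF1)} if
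any envy disappears when a suitable good is removed from the envied
bundle~\cite{Bud11,LMMS04}. It is \emph{envy-free up to any good (EFX)}
if the envy disappears whichever good is removed~\cite{CKM19}.

For general valuations, the known EFX guarantees leave a \emph{pool} of
goods unallocated, an idea due to Caragiannis, Gravin, and
Huang~\cite{CGH19}. An allocation is \emph{EFX with charity} if it is
EFX and no agent prefers the pool to her bundle. It is \emph{EFX with
bounded charity} if, in addition, the pool has at most $n-1$ goods.
Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS21} prove that
such allocations exist for all monotone valuations. The bound $n-1$ was
later lowered to $n-2$~\cite{BCFF22,Mah24}.

A deterministic allocation has to favor some agents over others. A
lottery over allocations is \emph{ex-ante envy-free} if each agent's
expected value for her own bundle is at least her expected value for the
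bundle of any other agent. It is \emph{ex-ante $\alpha$-envy-free} if
this holds after the latter value is multiplied by $\alpha$. A
\emph{best-of-both-worlds} guarantee combines such a property with an
\emph{ex-post} property of every allocation in the support. For additive
valuations, Aziz, Freeman, Shah, and Vaish~\cite{AFSV24} combine ex-ante
envy-freeness with ex-post EF1.

The known extensions to EFX and to general valuations give up exact
envy-freeness. For subadditive valuations, Feldman, Mauras, Narayan, and
Ponitka~\cite{FMNP24} obtain a lottery that is ex-ante
$\frac12$-envy-free, ex-post EF1, and ex-post EFX within a factor of
two. The work closest to ours is that of Kavitha, Panchapakesan, Vaish,
Viswanathan, and Yadav~\cite{KPV25}. For monotone valuations, they
combine EFX with charity and ex-ante $\frac12$-envy-freeness. To bound
the charity they assume subadditivity, and their ex-ante guarantee drops
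to half of the proportional share. Stronger results are known for two or
three agents~\cite{BF26}. To our knowledge, it has remained open whether
exact ex-ante envy-freeness is compatible with EFX with charity for any
number of agents, even if the valuations are additive and the pool may
have any size.

In this paper, we answer this question affirmatively. For arbitrary
monotone valuations, there is an ex-ante envy-free lottery over
allocations that are EFX with bounded charity
(Theorem~\ref{thm:main}). In contrast to the deterministic setting, the
bound $n-1$ is optimal for every $n \geq 2$ (Theorem~\ref{thm:tight}).
The lottery can be computed in pseudo-polynomial time. If the ex-post
inequalities are relaxed by a factor of $1+\varepsilon$, the time is
polynomial in the input size and $1/\varepsilon$, and ex-ante
envy-freeness remains exact (Theorem~\ref{thm:implementation}).

Three limits of these results should be noted. Our ex-ante guarantee
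compares expected values, which is weaker than stochastic dominance. We
make no claim of strategyproofness. Finally, we do not decide whether
ex-ante envy-freeness and ex-post EF1 are compatible for monotone
valuations when every good must be allocated.

\paragraph{The assignment game.}

In the assignment game of Shapley and Shubik~\cite{SS71}, each buyer
acquires at most one object and pays for it with money. Demange and
Gale~\cite{DG85} allow the agents to value money in different ways.
Domani\c{c}, Lam, and Plaxton~\cite{DLP17} use this generalized game to
solve a problem in which there is no money. They associate with a stable
marriage instance a market whose utility functions have carefully chosen
slopes, take the outcome that is best for one side, and discard the
payments. An ordinal property of the matching, weak stability, is read
off from the utilities in the market. A global property,
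Pareto-optimality, follows by summing the stability inequalities.

We carry this method over to fair division. The objects in our market
are bundles, and the slopes depend only on the agents, so that for fixed
bundles the market is a rescaled Shapley--Shubik game. The ordinal
property is now EFX, and the global property is ex-ante envy-freeness.

Our first step, Theorem~\ref{thm:expost}, shows that for \emph{every}
choice of slopes there is a stable outcome whose allocation is EFX with
bounded charity. We form bundles by the two moves of Chaudhury et
al.~\cite{CKMS21}, namely taking a minimal envied subset and exchanging
bundles along a cycle through unenvied agents. Their analysis relies on
no agent ever receiving a worse bundle. This fails in a market, where an
agent may be outbid and move to a worse but cheaper bundle. We therefore
measure envy against an agent's utility \emph{net of her payment}. This
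utility is a lower bound on the value of her bundle, and in
agent-optimal outcomes both moves can be made without lowering it.

Our second step chooses the slopes. If the desired lottery did not
exist, there would be positive weights on the ordered pairs of agents
under which every EFX allocation with bounded charity has positive total
envy. We regard these weights as the transition rates of a Markov chain,
and use its stationary distribution as the vector of slopes. The
payments then cancel in the weighted sum of the stability inequalities,
which gives a contradiction.

This use of a stationary distribution comes from the existence proofs
for correlated equilibria of Hart and Schmeidler~\cite{HS89} and Nau and
McCardle~\cite{NM90}. Allocations that become envy-free after payments
are studied in their own right in~\cite{Ara95,BDN20,HS19}. Cole and
Tao~\cite{CT21} obtain envy-free lotteries by weighting the agents when
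the set of permitted allocations is closed under swapping bundles, a
property that the set of EFX allocations lacks.

\paragraph{Extending to complete allocations.}

For additive valuations, Babaioff, Ezra, and Feige~\cite{BEF22} give a
lottery that is ex-ante proportional and always gives each agent half of
her truncated proportional share. Under the stronger requirement of
ex-ante envy-freeness, the best fraction that we know of for general $n$
is $1/6$, due to Ma, Tao, and Wang~\cite{MTW26}, whose mechanism is also
truthful in expectation. By handing out the pool at random, we obtain an
ex-ante envy-free lottery that allocates every good and achieves the
fraction $n/(2n-1)$. This is optimal even with no ex-ante requirement.
The same lottery always gives each agent $4/7$ of her maximin share. For
subadditive valuations, we can allocate every good with ex-ante
$\frac23$-envy-freeness and ex-post EFX within a factor of two.

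\paragraph{Organization of this paper.}

Sect.~\ref{sec:market} defines the bundle market.
Sect.~\ref{sec:division} associates bundle markets with a division
problem and proves the existence theorem.
Sect.~\ref{sec:implementation} shows how to compute the lottery.
App.~\ref{app:market} and~\ref{app:tight} contain two deferred proofs,
and App.~\ref{app:complete} treats complete allocations.

\section{Bundle Market} \label{sec:market}

An \emph{instance} $(I, G, v)$ consists of a set $I$ of $n \geq 2$
agents, a set $G$ of $m$ goods, and a valuation
$v_i \colon 2^G \to \bbR$ for each agent $i$. We assume only that
$v_i(\emptyset) = 0$ and that $v_i(S) \leq v_i(T)$ whenever
$S \subseteq T$. We write $S + g$ for $S \cup \{g\}$ and $S - g$ for
$S \setminus \{g\}$. An \emph{allocation} $A = (A_i)_{i \in I}$ is a
tuple of pairwise disjoint, possibly empty, subsets of $G$, called
\emph{bundles}. Its \emph{pool} is
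$P(A) = G \setminus \bigcup_{i \in I} A_i$.

A \emph{bundle market} $(I, G, v, \sigma)$ is an instance together with
a \emph{slope} $\sigma_i > 0$ for each agent $i$. If agent $i$ obtains a
set $S$ and pays $q$, her utility is $v_i(S) - \sigma_i q$. Given a
utility vector $u \in \bbR_{\geq 0}^I$, we define the \emph{price} of
any set $S \subseteq G$ as
\begin{equation*}
p_u(S) = \max \Big\{ 0, \; \max_{i \in I}
  \frac{v_i(S) - u_i}{\sigma_i} \Big\}.
\end{equation*}
Thus, for every agent $i$ and every set $S$,
\begin{equation} \label{eq:price}
v_i(S) - \sigma_i \, p_u(S) \leq u_i.
\end{equation}
Agent $i$ \emph{demands} $S$ if (\ref{eq:price}) holds with equality.
Every set of positive price is demanded by some agent. A set $S$ has
price zero if and only if $v_i(S) \leq u_i$ for every agent $i$.

An \emph{outcome} is a pair $(A, u)$, where $A$ is an allocation and
$u \in \bbR_{\geq 0}^I$. It is \emph{stable} if every agent $i$ demands
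$A_i$. Since prices are nonnegative, a stable outcome satisfies
\begin{equation} \label{eq:net}
u_i \leq v_i(A_i) \qquad \text{for every agent } i.
\end{equation}
A stable outcome $(A, u)$ is \emph{agent-optimal} if $u \geq u'$ for
every stable outcome $(A, u')$ with the same allocation.

The \emph{demand graph} of a stable outcome $(A, u)$ has vertex set $I$
and an arc from $i$ to $k$ whenever $i$ demands $A_k$. An agent $r$ is a
\emph{root} if $p_u(A_r) = 0$. The following lemma is a standard fact
about minimum prices (compare \cite[Lemma~4]{DG85}
and~\cite{Ara95,HS19}). We include a proof in App.~\ref{app:market}.

\begin{lemma} \label{lem:optimal}
Let $(A, u)$ be a stable outcome of a bundle market. Then there is an
agent-optimal outcome $(A, u^*)$, and in its demand graph every agent is
reachable from a root. For rational data, $u^*$ can be computed in
polynomial time from $\sigma$ and the values $v_i(A_k)$.
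\end{lemma}

For each agent-optimal outcome, we fix a breadth-first search forest of
the demand graph grown from the set of all roots. By
Lemma~\ref{lem:optimal}, this forest spans $I$. Each of its trees
contains exactly one root, and we write $\rho(k)$ for the root of the
tree that contains agent $k$.

\section{Fair Division with Charity} \label{sec:division}

Fix an instance $(I, G, v)$ and a number $\varepsilon \geq 0$. The
existence results use only $\varepsilon = 0$; positive values are needed
in Sect.~\ref{sec:implementation}. An agent $k$ is \emph{unenvied} in an
allocation $A$ if $v_i(A_k) \leq v_i(A_i)$ for every agent $i$. We call
$A$ \emph{$\varepsilon$-admissible} if it satisfies three conditions.
\begin{enumerate}
\item $v_i(A_k - g) \leq (1 + \varepsilon) \, v_i(A_i)$ for all agents
  $i, k$ and every good $g \in A_k$.
\item $v_i(P(A)) \leq (1 + \varepsilon) \, v_i(A_i)$ for every agent
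  $i$.
\item $|P(A)|$ is smaller than the number of unenvied agents.
\end{enumerate}
We say \emph{admissible} for $0$-admissible. When $\varepsilon = 0$, the
first two conditions state that $A$ is EFX with charity. The third
implies $|P(A)| \leq n - 1$, so an admissible allocation is EFX with
bounded charity.

Let $D$ be the set of ordered pairs of distinct agents. The
\emph{surplus vector} $d(A) \in \bbR^D$ of an allocation $A$ is given by
\begin{equation*}
d_{i, k}(A) = v_i(A_i) - v_i(A_k).
\end{equation*}
A \emph{lottery} is a probability distribution over allocations. It is
\emph{ex-ante envy-free} if $\E[d_{i, k}(A)] \geq 0$ for every
$(i, k) \in D$.

\subsection{The Associated Bundle Market}

Let $w \in \bbR^D$ be a vector of positive weights, and let $W$ be their
sum. Consider the Markov chain on $I$ that moves from $i$ to $k \neq i$
with probability $w_{i, k} / W$, and otherwise stays at $i$. This chain
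is irreducible, so it has a unique stationary distribution $\sigma$, and
every entry of $\sigma$ is positive. Stationarity means that
\begin{equation} \label{eq:balance}
\sum_{k \neq i} \sigma_i w_{i, k} = \sum_{k \neq i} \sigma_k w_{k, i}
\qquad \text{for every agent } i.
\end{equation}
We call $(I, G, v, \sigma)$ the \emph{bundle market associated with
$w$}.

The weight $w_{i, k}$ may be read as the importance attached to the envy
of $i$ for $k$. The slopes convert each agent's values into a common
currency, in which these weights form a circulation.
(Equation~(\ref{eq:balance}) plays no role before
Sect.~\ref{sec:exante}.)

\subsection{Ex-Post Fairness} \label{sec:expost}

In this subsection, we fix an arbitrary bundle market
$(I, G, v, \sigma)$ and construct a stable outcome with an
$\varepsilon$-admissible allocation. We first show how to replace the
bundles of some roots while keeping all utilities fixed
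(Lemma~\ref{lem:exchange}). We then describe a procedure that repeats
this operation, and establish its invariants
(Lemma~\ref{lem:invariant}) and its termination
(Lemma~\ref{lem:termination}). Theorem~\ref{thm:expost} combines these
facts.

\begin{lemma}[Exchange] \label{lem:exchange}
Let $(A, u)$ be an agent-optimal outcome and let $C$ be a set of roots.
For each $r \in C$, let $Y_r$ be a set of goods demanded by an agent
$c_r$. Suppose that the sets $Y_r$ are pairwise disjoint subsets of
$P(A) \cup \bigcup_{r \in C} A_r$, and that $r \mapsto \rho(c_r)$ is a
permutation of $C$. Then there is a stable outcome $(A', u)$ whose
bundles are the sets $Y_r$ for $r \in C$ and the sets $A_k$ for
$k \notin C$.
\end{lemma}

\begin{proof}
For $r \in C$, let $\rho(c_r) = k_0, k_1, \ldots, k_\ell = c_r$ be the
path to $c_r$ in the forest, where possibly $\ell = 0$. Give
$A_{k_{j+1}}$ to agent $k_j$ for $0 \leq j < \ell$, and give $Y_r$ to
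agent $k_\ell$. The paths lie in different trees, so they are
vertex-disjoint. Agents on none of the paths keep their bundles.

The first vertices of the paths are exactly the agents in $C$. Hence the
new bundles are the ones in the statement, and they are pairwise
disjoint by hypothesis. The arcs of the forest belong to the demand
graph, so every agent demands her new bundle.
\end{proof}

Given a utility vector $u$, we call a set $S$ \emph{large} if
$v_i(S) > (1 + \varepsilon) u_i$ for some agent $i$, and \emph{lean} if
no proper subset of $S$ is large. We use four immediate consequences of
these definitions and of monotonicity. A large set has positive price. A
set that is not large is lean. A lean set remains lean when $u$
increases. Every large set has a subset that is both large and lean,
which can be found by deleting one good at a time for as long as some
deletion leaves a large set.

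Our procedure starts from the allocation $A$ in which every bundle is
empty, and repeats the following \emph{iteration}.
\begin{enumerate}
\item Compute the agent-optimal outcome $(A, u)$. Let $R$ be its set of
  roots. If $P(A)$ is not large and $|P(A)| < |R|$, then stop and return
  $(A, u)$.
\item Choose $C$, the sets $Y_r$, and the agents $c_r$ as follows.
  \begin{enumerate}
  \item Suppose that $P(A)$ is large. Choose a large and lean set
    $Y \subseteq P(A)$ and an agent $c$ who demands it. Put
    $r = \rho(c)$, $C = \{r\}$, $Y_r = Y$, and $c_r = c$.
  \item Suppose that $P(A)$ is not large, so that $|P(A)| \geq |R|$.
    Choose distinct goods $g_r \in P(A)$ for $r \in R$. If $A_r + g_r$
    is large, let $Y_r$ be a large and lean subset of it; otherwise let
    $Y_r = A_r + g_r$. Choose an agent $c_r$ who demands $Y_r$. Let $C$
    be the vertex set of a cycle, possibly of length one, of the map
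    $r \mapsto \rho(c_r)$ from $R$ to $R$.
  \end{enumerate}
\item Replace $A$ by the allocation $A'$ of Lemma~\ref{lem:exchange}.
\end{enumerate}
We say that step~3 \emph{inserts} the sets $Y_r$ and \emph{removes} the
bundles $A_r$, for $r \in C$. All other bundles survive, although they
may change hands.

\begin{lemma}[Invariants] \label{lem:invariant}
Every step of the procedure can be carried out. The vector $u$ never
decreases from one iteration to the next, and in step~1 every bundle of
$A$ is lean.
\end{lemma}

\begin{proof}
We show by induction that each iteration begins with a stable outcome
whose bundles are lean. Initially, the empty allocation and the zero
vector form such an outcome. By Lemma~\ref{lem:optimal}, the
agent-optimal outcome in step~1 exists, and $R$ is nonempty. Passing to
this outcome does not decrease $u$, so the bundles remain lean.

In case~(a), the set $Y$ is large, so it has positive price and some
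agent demands it. In case~(b), some agent demands $Y_r$ if its price is
positive. If its price is zero, then $Y_r$ is not large, so
$Y_r = A_r + g_r$. Since $r$ is a root, we then have
\begin{equation*}
u_r = v_r(A_r) \leq v_r(Y_r) \leq u_r,
\end{equation*}
and hence $r$ herself demands $Y_r$. The cycle $C$ exists because $R$ is
finite and nonempty. The sets $Y_r$ are pairwise disjoint because the
sets $A_r + g_r$ are.

In both cases the hypotheses of Lemma~\ref{lem:exchange} hold, and every
inserted set is lean. Thus $(A', u)$ is a stable outcome whose bundles
are lean.
\end{proof}

A finite set $\Theta$ of positive numbers is an \emph{$\varepsilon$-grid}
if, whenever $v_i(S) > 0$, some $\theta \in \Theta$ satisfies
$v_i(S) / (1 + \varepsilon) \leq \theta \leq v_i(S)$. For example, the
set of all positive values $v_i(S)$ is an $\varepsilon$-grid for every
$\varepsilon \geq 0$. The bound in the next lemma does not depend on the
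slopes.

\begin{lemma}[Termination] \label{lem:termination}
Let $\Theta$ be an $\varepsilon$-grid. Then step~3 is executed at most
$(m + 1)(n^2 |\Theta| + 1)$ times.
\end{lemma}

\begin{proof}
Each time a large set $Y$ is inserted, choose an agent $i$ with
$v_i(Y) > (1 + \varepsilon) u_i$ and a number $\theta \in \Theta$ with
$v_i(Y) / (1 + \varepsilon) \leq \theta \leq v_i(Y)$. Attach the label
$(i, \theta)$ to the new bundle. In the iteration that inserts it, we
have $u_i < \theta$. If a later iteration removes it, then its price in
that iteration is zero, and so $u_i \geq v_i(Y) \geq \theta$.

Consider an iteration that inserts a bundle with label $(i, \theta)$.
Since $u_i$ never decreases, we have $u_i < \theta$ in this iteration
and in all earlier ones. Hence no bundle with this label has been
removed by the end of the iteration. An allocation has only $n$ bundles,
so each label is used at most $n$ times. It follows that at most
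$n^2 |\Theta|$ executions of step~3 insert a large set.

Any other execution of step~3 belongs to case~(b) and has
$Y_r = A_r + g_r$ for all $r \in C$. It therefore makes the pool
smaller. At most $m$ such executions can occur consecutively, and the
bound follows.
\end{proof}

\begin{theorem}[Ex-post fairness] \label{thm:expost}
For every $\varepsilon \geq 0$, every bundle market has a stable outcome
$(A, u)$ such that $A$ is $\varepsilon$-admissible.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:termination}, the procedure
returns a stable outcome $(A, u)$ in which every bundle is lean, the
pool is not large, and $|P(A)| < |R|$. Let $S$ be either the pool or a
set $A_k - g$ with $g \in A_k$. Then $S$ is not large, so (\ref{eq:net})
gives
\begin{equation*}
v_i(S) \leq (1 + \varepsilon) \, u_i \leq (1 + \varepsilon) \, v_i(A_i)
\end{equation*}
for every agent $i$. This proves the first two conditions. If $r$ is a
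root, then $v_i(A_r) \leq u_i \leq v_i(A_i)$ for every agent $i$. Thus
every root is unenvied, which proves the third.
\end{proof}

\subsection{Ex-Ante Envy-Freeness} \label{sec:exante}

In this subsection, we turn the stable outcomes of
Theorem~\ref{thm:expost} into a lottery. We first show that stability in
the market associated with $w$ makes the $w$-weighted surplus
nonnegative (Lemma~\ref{lem:duality}). A separation argument
(Lemma~\ref{lem:separation}) then yields the main result
(Theorem~\ref{thm:main}).

\begin{lemma} \label{lem:duality}
Let $w \in \bbR^D$ be positive, and let $(A, u)$ be a stable outcome of
the bundle market associated with $w$. Then $w \cdot d(A) \geq 0$.
\end{lemma}

\begin{proof}
Write $p_k = p_u(A_k)$. For $(i, k) \in D$, stability gives
$v_i(A_i) = u_i + \sigma_i p_i$, and (\ref{eq:price}) gives
$v_i(A_k) \leq u_i + \sigma_i p_k$. Hence
$d_{i, k}(A) \geq \sigma_i (p_i - p_k)$, and
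\begin{equation*}
w \cdot d(A)
\geq \sum_{(i, k) \in D} \sigma_i w_{i, k} (p_i - p_k)
= \sum_{i \in I} p_i \Big( \sum_{k \neq i} \sigma_i w_{i, k}
  - \sum_{k \neq i} \sigma_k w_{k, i} \Big) = 0,
\end{equation*}
where the last equality is (\ref{eq:balance}).
\end{proof}

For a set $\calA$ of allocations, define the polyhedron
\begin{equation*}
Q(\calA) = \big\{ w \in \bbR^D \colon
  w_{i, k} \geq 1 \text{ for all } (i, k) \in D, \;\;
  w \cdot d(A) \leq -1 \text{ for all } A \in \calA \big\}.
\end{equation*}

\begin{lemma} \label{lem:separation}
If $Q(\calA)$ is empty, then some ex-ante envy-free lottery is supported
on at most $n(n - 1) + 1$ allocations of $\calA$.
\end{lemma}

\begin{proof}
The set $\calA$ is finite, and it is nonempty because $Q(\emptyset)$ is
nonempty. Let $K$ be the convex hull of the vectors $d(A)$ for
$A \in \calA$. If $K$ contains a nonnegative vector, then
Carath\'eodory's theorem writes it as a convex combination of at most
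$|D| + 1$ of these vectors, which gives the lottery.

Otherwise, the compact convex set $K$ is disjoint from the nonnegative
orthant. By strict separation, there is a vector $w$ with
$\max_{x \in K} w \cdot x < \inf_{y \geq 0} w \cdot y$. The infimum is
therefore finite, which forces $w \geq 0$ and makes the infimum zero.
Thus $w \cdot d(A) < 0$ for every $A \in \calA$. These finitely many
strict inequalities persist when a small positive number is added to
every entry of $w$. A sufficiently large multiple of the resulting
vector lies in $Q(\calA)$, a contradiction.
\end{proof}

\begin{theorem}[Best of both worlds] \label{thm:main}
Every instance with monotone valuations has an ex-ante envy-free lottery
that is supported on at most $n(n - 1) + 1$ admissible allocations. In
particular, every allocation in its support is EFX with bounded charity.
\end{theorem}

\begin{proof}
Let $\calA$ be the set of admissible allocations, and suppose that
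$w \in Q(\calA)$. By Theorem~\ref{thm:expost}, the bundle market
associated with $w$ has a stable outcome $(A, u)$ with $A \in \calA$.
Lemma~\ref{lem:duality} gives $w \cdot d(A) \geq 0$, whereas
$w \in Q(\calA)$ requires $w \cdot d(A) \leq -1$. Hence $Q(\calA)$ is
empty, and Lemma~\ref{lem:separation} applies.
\end{proof}

The size of the pool in Theorem~\ref{thm:main} is the best possible. The
following statement is proved in App.~\ref{app:tight}.

\begin{theorem}[Optimality] \label{thm:tight}
For every $n \geq 2$, there is an instance with $n$ agents and monotone
subadditive valuations in which no ex-ante envy-free lottery is
supported on allocations that are EFX with charity and leave at most
$n - 2$ goods in the pool.
\end{theorem}

\section{Efficient Implementation} \label{sec:implementation}

We now assume that the valuations take values in $\{0, 1, \ldots, V\}$
for a known integer $V \geq 2$, and that they are accessed by value
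queries. We run the ellipsoid method on a polyhedron that is known to be
empty and keep the allocations that it generates. This is the approach
used for correlated equilibria by Papadimitriou and
Roughgarden~\cite{PR08} and by Jiang and Leyton-Brown~\cite{JL15}.

We rely on the following result of Gr\"otschel, Lov\'asz, and
Schrijver~\cite[Chap.~6]{GLS88}. Suppose that a polyhedron
$Q \subseteq \bbR^N$ is defined by inequalities that each have encoding
length at most $\varphi$. Suppose also that an oracle, given a rational
point, either confirms that the point lies in $Q$ or returns a defining
inequality that it violates. Then a deterministic algorithm, given only
$N$, $\varphi$, and the oracle, decides whether $Q$ is empty using a
number of steps and oracle calls that is polynomial in $N$ and
$\varphi$.

\begin{theorem} \label{thm:implementation}
An ex-ante envy-free lottery over admissible allocations can be computed
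in time polynomial in $n$, $m$, and $V$. If $1/\varepsilon$ is a
positive integer, then an ex-ante envy-free lottery over
$\varepsilon$-admissible allocations can be computed in time polynomial
in $n$, $m$, $\log V$, and $1/\varepsilon$.
\end{theorem}

\begin{proof}
For the first claim, take $\varepsilon = 0$ and
$\Theta = \{1, \ldots, V\}$. For the second, let $\Theta$ consist of the
powers of $1 + \varepsilon$ in $[1, V]$, so that
$|\Theta| = O(\varepsilon^{-1} \log V)$. In both cases $\Theta$ is an
$\varepsilon$-grid.

Let $\calA$ be the set of $\varepsilon$-admissible allocations. Each
inequality that defines $Q(\calA)$ has encoding length $O(n^2 \log V)$.
We answer a query $w$ as follows. If some $w_{i, k}$ is less than $1$,
we return the inequality $w_{i, k} \geq 1$. Otherwise, we compute
$\sigma$ by solving (\ref{eq:balance}) together with
$\sum_i \sigma_i = 1$, and run the procedure of Sect.~\ref{sec:expost}.
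It finds an allocation $A \in \calA$, and by Lemma~\ref{lem:duality} the
query violates the inequality $w \cdot d(A) \leq -1$, which we return.
(If $d(A) = 0$, we simply output $A$.)

An iteration of the procedure takes polynomial time. The numbers
involved do not grow from one iteration to the next, since $u$ is
recomputed from $A$ and $\sigma$. By Lemma~\ref{lem:termination}, a
query is therefore answered in time polynomial in $n$, $m$, $\log V$,
$|\Theta|$, and the encoding length of $w$.

The oracle rejects every rational point, so $Q(\calA)$ is empty, and the
algorithm of~\cite{GLS88} reports this after polynomially many queries.
Let $\calA' \subseteq \calA$ be the set of allocations found during the
run. Every answer given is also a valid answer for the polyhedron
$Q(\calA')$, whose inequalities obey the same bound on encoding length.
Since the algorithm is deterministic and correct, $Q(\calA')$ is empty
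as well. By Lemma~\ref{lem:separation}, the linear system
\begin{equation*}
\sum_{A \in \calA'} x_A \, d(A) \geq 0, \qquad
\sum_{A \in \calA'} x_A = 1, \qquad x \geq 0
\end{equation*}
is feasible. It has polynomial size, and any solution is a lottery of
the required kind.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM18}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
Comparing approximate relaxations of envy-freeness.
In \emph{Proc.\ IJCAI}, 2018.

\bibitem{Ara95}
E.~Aragones.
A derivation of the money Rawlsian solution.
\emph{Social Choice and Welfare}, 12, 1995.

\bibitem{AFSV24}
H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish.
Best of both worlds: Ex ante and ex post fairness in resource
allocation.
\emph{Operations Research}, 72, 2024.

\bibitem{BEF22}
M.~Babaioff, T.~Ezra, and U.~Feige.
On best-of-both-worlds fair-share allocations.
In \emph{Proc.\ WINE}, 2022.

\bibitem{BF26}
M.~Babaioff and G.~Frosh.
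Near-optimal best-of-both-worlds fairness for few agents.
arXiv:2602.14668, 2026.

\bibitem{BCFF22}
B.~Berger, A.~Cohen, M.~Feldman, and A.~Fiat.
Almost full EFX exists for four agents.
In \emph{Proc.\ AAAI}, 2022.

\bibitem{BDN20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta.
One dollar each eliminates envy.
In \emph{Proc.\ EC}, 2020.

\bibitem{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive
equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119, 2011.

\bibitem{CGH19}
I.~Caragiannis, N.~Gravin, and X.~Huang.
Envy-freeness up to any item with high Nash welfare: The virtue of
donating items.
In \emph{Proc.\ EC}, 2019.

\bibitem{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and
J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7, 2019.

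\bibitem{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness.
\emph{SIAM Journal on Computing}, 50, 2021.

\bibitem{CT21}
R.~Cole and Y.~Tao.
On the existence of Pareto efficient and envy-free allocations.
\emph{Journal of Economic Theory}, 193, 2021.

\bibitem{DG85}
G.~Demange and D.~Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, 53, 1985.

\bibitem{DLP17}
N.~O. Domani\c{c}, C.-K. Lam, and C.~G. Plaxton.
Group strategyproof Pareto-stable marriage with indifferences via the
generalized assignment game.
arXiv:1707.01496, 2017.

\bibitem{FMNP24}
M.~Feldman, S.~Mauras, V.~V. Narayan, and T.~Ponitka.
Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive
valuations.
In \emph{Proc.\ EC}, 2024.

\bibitem{Fol67}
D.~K. Foley.
Resource allocation and the public sector.
\emph{Yale Economic Essays}, 7, 1967.

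\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{HS19}
D.~Halpern and N.~Shah.
Fair division with subsidy.
In \emph{Proc.\ SAGT}, 2019.

\bibitem{HS89}
S.~Hart and D.~Schmeidler.
Existence of correlated equilibria.
\emph{Mathematics of Operations Research}, 14, 1989.

\bibitem{JL15}
A.~X. Jiang and K.~Leyton-Brown.
Polynomial-time computation of exact correlated equilibrium in compact
games.
\emph{Games and Economic Behavior}, 91, 2015.

\bibitem{KPV25}
T.~Kavitha, S.~Panchapakesan, R.~Vaish, V.~Viswanathan, and J.~Yadav.
Best-of-both-worlds guarantees with fairer endings.
arXiv preprint, 2025.

\bibitem{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proc.\ EC}, 2004.

\bibitem{MTW26}
M.~Ma, B.~Tao, and F.~Wang.
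Truthful-in-expectation mechanism with constant maximin-share guarantee.
arXiv:2609.35670, 2026.

\bibitem{Mah24}
R.~Mahara.
Extension of additive valuations to general valuations on the existence
of EFX.
\emph{Mathematics of Operations Research}, 49, 2024.

\bibitem{NM90}
R.~F. Nau and K.~F. McCardle.
Coherent behavior in noncooperative games.
\emph{Journal of Economic Theory}, 50, 1990.

\bibitem{PR08}
C.~H. Papadimitriou and T.~Roughgarden.
Computing correlated equilibria in multi-player games.
\emph{Journal of the ACM}, 55, 2008.

\bibitem{SS71}
L.~S. Shapley and M.~Shubik.
The assignment game I: The core.
\emph{International Journal of Game Theory}, 1, 1971.

\end{thebibliography}

\appendix

\section{Details of the Bundle Market} \label{app:market}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
In the complete directed graph on $I$, give the arc $(i, k)$ the length
\begin{equation*}
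\ell_{i, k} = \frac{v_i(A_k) - v_i(A_i)}{\sigma_i}.
\end{equation*}
Let $(A, u')$ be any stable outcome with allocation $A$, and write
$p'_k = p_{u'}(A_k)$. Since $u'_i = v_i(A_i) - \sigma_i p'_i$,
inequality (\ref{eq:price}) gives $p'_k \geq p'_i + \ell_{i, k}$. By
summing along a walk and using $p' \geq 0$, we see that no cycle has
positive length and that every walk ending at $k$ has length at most
$p'_k$.

Such an outcome exists by hypothesis. We may therefore define $q_k$ as
the maximum length of a walk ending at $k$, where the walk with no arcs
is allowed. Then $0 \leq q_k \leq p'_k$ and
$q_k \geq q_i + \ell_{i, k}$. Put $u^*_i = v_i(A_i) - \sigma_i q_i$. We
have $u^* \geq u' \geq 0$, and
\begin{equation} \label{eq:tight}
\frac{v_i(A_k) - u^*_i}{\sigma_i} = \ell_{i, k} + q_i \leq q_k,
\end{equation}
with equality when $i = k$. Hence $p_{u^*}(A_k) = q_k$, and $k$ demands
$A_k$. So $(A, u^*)$ is stable. It is agent-optimal because $u^*$ does
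not depend on the choice of $u'$.

Now fix an agent $k$ and a longest walk ending at $k$. Each initial
segment of this walk is a longest walk to its own last vertex. The first
vertex $r$ thus has $q_r = 0$, so it is a root. Moreover,
(\ref{eq:tight}) holds with equality on every arc of the walk, so these
arcs lie in the demand graph. Finally, the numbers $q_k$ can be computed
by the Bellman--Ford algorithm.
\end{proof}

\section{Optimality of the Bound on the Pool} \label{app:tight}

A valuation is \emph{subadditive} if
$v_i(S \cup T) \leq v_i(S) + v_i(T)$ for all sets $S$ and $T$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $I = \{1, \ldots, n\}$, with agent indices taken modulo $n$, and let
$\delta = 1/n^2$. There are $n$ \emph{major} goods $a_1, \ldots, a_n$
and $n - 1$ \emph{minor} goods. A set is \emph{special for $i$} if it
contains $a_{i+1}$ and at least one minor good. For a nonempty set $S$,
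let $v_i(S)$ be given by the first applicable line of
\begin{equation*}
v_i(S) =
\begin{cases}
3 & \text{if $S$ is special for $i$,} \\
2 + \delta & \text{if $a_i \in S$,} \\
2 & \text{if $S$ contains a major good,} \\
1 & \text{otherwise.}
\end{cases}
\end{equation*}
These valuations are monotone. To check subadditivity, let $S$ and $T$
be nonempty. If $S \cup T$ contains a major good, then
$v_i(S) + v_i(T) \geq 3$. Otherwise $v_i(S \cup T) = 1$.

Let $A$ be EFX with charity, and suppose that $|P(A)| \leq n - 2$. We
establish two claims.

Claim 1: No agent $i$ holds a bundle that is special for $i$. Suppose
that $i$ does. After a minor good is removed from $A_i$, the rest is
worth at least $2 + \delta$ to agent $i + 1$. By EFX, so is $A_{i+1}$.
As $a_{i+1} \notin A_{i+1}$, the bundle $A_{i+1}$ is special for
$i + 1$. Repeating this argument shows that all $n$ bundles contain a
minor good, which is impossible.

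Claim 2: Every bundle contains exactly one major good. By Claim~1, an
agent $i$ who does not hold $a_i$ values her bundle at most $2$. Hence
$a_i$ is not in the pool, since she would envy the pool. If a bundle
$A_k$ contained two major goods, one of them would be $a_i$ for some
$i \neq k$, and agent $i$ would still envy $A_k$ after the removal of
the other. So the $n$ major goods lie in $n$ different bundles.

By the two claims, $v_i(A_i) \leq 2 + \delta$ and $v_i(A_k) \geq 2$ for
all $i$ and $k$. Thus every entry of $d(A)$ is at most $\delta$. Since
$|P(A)| \leq n - 2$, some bundle $A_k$ contains a minor good. By
Claim~2, this bundle is special for some agent $i$, and by Claim~1,
$i \neq k$. Hence $d_{i, k}(A) \leq \delta - 1$, and the entries of
$d(A)$ sum to at most $n(n - 1) \delta - 1 < 0$. The expected surplus
vector of any lottery over such allocations therefore has a negative
entry.
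\end{proof}

\section{Complete Allocations} \label{app:complete}

An allocation is \emph{complete} if its pool is empty. In this appendix,
we distribute the pool left by the lottery of Theorem~\ref{thm:main}. We
use the fact that an admissible allocation with a nonempty pool has at
least two unenvied agents.

Suppose first that the valuations are \emph{additive}, that is,
$v_i(S) = \sum_{g \in S} v_i(\{g\})$. The \emph{maximin share} $\mu_i$
of agent $i$ is the largest number such that $G$ can be partitioned into
$n$ parts that are each worth at least $\mu_i$ to her~\cite{Bud11}. Her
\emph{truncated proportional share} $\tau_i$ is the largest $t$ such
that $\sum_{g \in G} \min\{v_i(\{g\}), t\} \geq n t$~\cite{BEF22}. By
summing over the parts of a maximin partition, we see that
$t = \mu_i$ satisfies this inequality, so $\mu_i \leq \tau_i$. The next
lemma adapts known arguments that relate EFX to
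shares~\cite{ABM18,CKMS21}.

\begin{lemma} \label{lem:shares}
Let the valuations be additive and let $A$ be admissible. Then
$v_i(A_i) \geq \frac{n}{2n - 1} \tau_i$ and
$v_i(A_i) \geq \frac47 \mu_i$ for every agent $i$.
\end{lemma}

\begin{proof}
Fix $i$, measure all values by $v_i$, and put $a = v_i(A_i)$. If the
pool is empty, let $H = \{i\}$. Otherwise, let $H = \{i, j\}$ for an
unenvied agent $j \neq i$. Write $h = |H|$. The pool and the bundles of
the agents in $H$ have total value at most $(2h - 1) a$. If a bundle has
$s \geq 2$ goods, then EFX implies that each of them is worth at most
$a$. Summing the $s$ EFX inequalities also shows that the bundle is
worth at most $s a / (s - 1)$.

After the value of each good is truncated at $\tau_i$, every bundle is
worth at most $\max\{\tau_i, 2a\}$. Hence
\begin{equation*}
n \tau_i \leq (2h - 1) a + (n - h) \max\{\tau_i, 2a\}.
\end{equation*}
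If $\tau_i > 2a$, this gives $h \tau_i \leq (2h - 1) a$, a
contradiction. So $\tau_i \leq 2a$, and the inequality becomes
$n \tau_i \leq (2n - 1) a$.

For the second claim, we may assume that $a < \mu_i$, and we know that
$\mu_i \leq \tau_i \leq 2a$. Among the bundles of agents outside $H$,
give weight $2$ to a good that forms a bundle by itself, and weight $1$
to each good in a bundle of size two. All other goods have weight $0$.
Let $q \geq h$ be the number of bundles with no good of positive weight.
The total weight is $2(n - q)$. Since $2h - 1 \leq 3h/2$, the goods of
weight $0$ have total value at most $3qa/2$.

Consider a part of total weight $\omega$ in a maximin partition for $i$.
Its goods of weight $0$ are worth at least $(2 - \omega)(\mu_i - a)$.
Indeed, they are worth at least $\mu_i \geq 2(\mu_i - a)$ if
$\omega = 0$, and at least $\mu_i - a$ if $\omega = 1$, while the bound
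is nonpositive if $\omega \geq 2$. Summing over the $n$ parts gives
$2q(\mu_i - a) \leq 3qa/2$, that is, $\mu_i \leq 7a/4$.
\end{proof}

\begin{theorem} \label{thm:additive}
For additive valuations, there is an ex-ante envy-free lottery over
complete allocations in which every agent $i$ always receives value at
least $\max\{\frac{n}{2n - 1} \tau_i, \frac47 \mu_i\}$. For each $n$,
the fraction $\frac{n}{2n - 1}$ is the best possible.
\end{theorem}

\begin{proof}
Draw $A$ from the lottery of Theorem~\ref{thm:main}, and give $P(A)$ to
an independent, uniformly random agent. By additivity, this raises the
expected value of every bundle to agent $i$ by the same amount
$\E[v_i(P(A))] / n$. Hence the lottery remains ex-ante envy-free. The
ex-post guarantees follow from Lemma~\ref{lem:shares}.

If there are $2n - 1$ goods and each is worth $1$ to every agent, then
$\tau_i = (2n - 1)/n$ for all $i$, and every allocation gives some agent
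at most one good.
\end{proof}

For subadditive valuations, the pool can be distributed at a bounded
loss in both guarantees. The theorem below raises the ex-ante factor
of~\cite{FMNP24} from $\frac12$ to $\frac23$, although it does not
retain the EF1 guarantee of that work.

\begin{theorem} \label{thm:subadditive}
For monotone subadditive valuations, there is an ex-ante
$\frac23$-envy-free lottery over complete allocations $B$ that satisfy
$v_i(B_k - g) \leq 2 v_i(B_i)$ for all agents $i, k$ and every
$g \in B_k$.
\end{theorem}

\begin{proof}
Draw $A$ from the lottery of Theorem~\ref{thm:main}, and obtain $B$ by
giving $P(A)$ to an agent chosen uniformly among the unenvied agents of
$A$. If $k$ is the chosen agent, then
\begin{equation*}
v_i(B_k) \leq v_i(A_k) + v_i(P(A)) \leq 2 v_i(A_i) \leq 2 v_i(B_i).
\end{equation*}
Every other bundle is unchanged, so the ex-post claim for it follows
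from EFX. Given $A$ with a nonempty pool, each agent is chosen with
probability at most $\frac12$. Hence, for all $i$ and $k$,
\begin{equation*}
\E[v_i(B_k)] \leq \E[v_i(A_k)] + \tfrac12 \E[v_i(P(A))]
\leq \tfrac32 \E[v_i(A_i)] \leq \tfrac32 \E[v_i(B_i)]. \qedhere
\end{equation*}
\end{proof}

\end{document}
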